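\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\lopt}{\lambda_{\mathrm{opt}}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Ising phase coexistence in a field on nonamenable graphs]{Stability under conditioning on no arrivals gives Ising phase coexistence in a field on nonamenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ferromagnetic Ising model on a nonamenable quasi-transitive graph is shown to have more than one Gibbs measure in all sufficiently weak external fields, at every inverse temperature $\beta>\beta_c$. Jonasson and Steif proved this for large $\beta$. A negative field is treated as the effect of conditioning a Poisson process, modulated by the spins, to have no arrivals, and the plus phase is shown to persist under this conditioning. The main estimate is that reversing the spins of a finite set changes the expected total magnetization by at most a constant times the size of the set, uniformly over volumes and weak fields of either sign. It also implies that the plus magnetization is Lipschitz across zero field, and that the optimal Poisson domination rate of the arrival process separates amenable from nonamenable transitive graphs at each $\beta>\beta_c$.
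\end{abstract}

\maketitle

\section{Introduction}

The Ising model places a spin $\pm1$ at each vertex of a graph. The inverse temperature $\beta$ measures how strongly neighboring spins prefer to agree, and the external field $h$ favors one of the two signs. The basic problem is to find the pairs $(\beta,h)$ with \emph{phase coexistence}, that is, with more than one Gibbs measure. For $h=0$, coexistence sets in at a critical value $\beta_c$. On $\mathbb Z^d$, any nonzero field destroys it. On a regular tree of degree at least three, an exact recursion shows that it survives a weak field at every $\beta>\beta_c$. See \cite{FV} and Chapter 12 of \cite{Georgii} for these facts, and \cite{Lyons} for a survey of phase transitions on general graphs.

Jonasson and Steif \cite{JS} traced this difference to amenability. They proved that an amenable quasi-transitive graph has no coexistence for $h\neq0$, whereas a nonamenable graph of bounded degree has coexistence for some $h\neq0$ \emph{if $\beta$ is large enough}. This leaves the question of whether the phase diagram of the tree is the general one, or whether there can be an interval above $\beta_c$ in which two phases exist but an arbitrarily weak field removes one of them. To our knowledge the question has remained open. We prove that no nonamenable quasi-transitive graph has such an interval.

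For this purpose, we view the spins as the hidden environment of a point process which has arrivals at the plus spins only. Conditioning on no arrivals up to time $t$ then imposes the field $-t/2$. We show that the plus phase withstands this conditioning for a time which does not depend on the volume. The argument has three parts.
\begin{enumerate}
\item Under the conditioning, the log-probability of a local configuration moves at a speed bounded by the \emph{response} of the total magnetization to the spins involved.
\item The response is bounded by a series of expectations of nonnegative local functions. At zero field, this series converges with an exponential margin.
\item The bound on the response holds as long as the change accumulated in (i) is within the margin in (ii).
\end{enumerate}

Coexistence in a field was studied further on diluted graphs in \cite{HSS}. It need not be monotone in $\beta$, even on a quasi-transitive tree \cite{ST}, so one cannot rely on the usual comparison with a higher temperature. Schonmann \cite{Schonmann} obtained detailed information on the model when the isoperimetric constant is large relative to the degree. Hutchcroft \cite{Hutchcroft} proved that the plus magnetization is locally H\"older continuous on nonamenable unimodular transitive graphs in the quadrant $\beta,h\geq0$. Ray and Spinka \cite{RS} observed that thinning the plus spins produces a negative field, and used this to obtain stochastic domination and finitary codings for large $\beta$.

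Our approach to Poisson domination (Theorem \ref{thm:dom}) comes from Stover's work \cite{Stover} on Markov-modulated Poisson processes, which has precursors in \cite{Broman,LS}. There, the law of the environment given no arrivals is followed in small time steps and is shown to stay in a favorable region. Monotonicity then bounds the conditional intensity under every other history. The theorems of \cite{Stover} concern finitely many totally ordered states, so we use this comparison of histories and not the statements. The continuity argument in Section \ref{sec:proof} resembles the small-step argument, with a favorable region which does not degenerate as the volume grows.

After stating the results, we treat the arrival process in Section \ref{sec:dom} and phase coexistence in Section \ref{sec:coex}. Both sections assume the bound on the response, which is proved in Section \ref{sec:resp}.

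\subsection{Main results}

We prove a uniform bound on the response, a Poisson domination theorem, and the coexistence theorem. Throughout, $G=(V,E)$ is an infinite, connected, simple graph with degrees at most $D$. For finite $U\subset V$, let $E(U)$, $\partial U$ and $\Eb(U)$ be the sets of edges with two, exactly one, and at least one endpoint in $U$, respectively. For $e\in\partial U$, the endpoint outside $U$ is denoted $e^+$. The graph is \emph{nonamenable} if
\[
\iota:=\inf\{|\partial U|/|U| : U\text{ finite and nonempty}\}>0.
\]
It is \emph{quasi-transitive} if its automorphism group has finitely many orbits on $V$, and \emph{transitive} if there is only one orbit.

\subsubsection{Bounded response and domination for the arrival process}

Write $\sigma_X=\prod_{x\in X}\sigma_x$, so that $\sigma_e=\sigma_x\sigma_y$ for an edge $e=xy$. For finite $\Lambda\subset V$ and a field $g\in\mathbb R^\Lambda$, the Ising measure with plus boundary condition is
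\[
\mu_{\Lambda,g}(\sigma)\propto\exp\Big(\beta\sum_{e\in\Eb(\Lambda)}\sigma_e+\sum_{x\in\Lambda}g_x\sigma_x\Big),\qquad \sigma\equiv1\text{ off }\Lambda .
\]
Expectations are written $\mu_{\Lambda,g}[\,\cdot\,]$, a real number stands for a constant field, and $\|g\|=\sup_x|g_x|$. As $\Lambda\uparrow V$, the measures $\mu_{\Lambda,h}$ decrease to the \emph{plus state}, whose magnetization at $x$ is denoted $m_x(\beta,h)$. The minus state has magnetization $-m_x(\beta,-h)$, and the Gibbs measure is unique exactly when the two magnetizations agree at every vertex. Let
\[
\beta_c(h)=\inf\{\beta : \text{there is coexistence at }(\beta,h)\},\qquad
\beta_*=\inf\{\beta : \inf_x m_x(\beta,0)>0\},
\]
and $\beta_c=\beta_c(0)$. If $m_x(\beta,0)$ is positive at one vertex, then it is positive at all of them. Hence $\beta_*=\beta_c$ on a quasi-transitive graph.

\begin{definition}
The \emph{response} to a nonempty set $A\subset\Lambda$ is
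\[
R_{\Lambda,g}(A)=\sum_{y\in\Lambda}\Big(\mu_{\Lambda,g}[\sigma_y\mid\sigma\equiv1\text{ on }A]-\mu_{\Lambda,g}[\sigma_y\mid\sigma\equiv-1\text{ on }A]\Big).
\]
\end{definition}

A large response means that minus spins on $A$ can trigger a much larger minus region. The next theorem excludes this.

\begin{theorem}[Bounded response]\label{thm:resp}
Let $G$ be nonamenable and $\beta>\beta_*$. There are $h_0>0$ and $M<\infty$ such that
\[
R_{\Lambda,g}(A)\leq M|A|
\]
for all finite $\Lambda$, all nonempty $A\subset\Lambda$, and all $g$ with $\|g\|\leq h_0$.
\end{theorem}

Now sample $\sigma$ from the plus state at zero field. Given $\sigma$, let the vertices carry independent Poisson processes on $[0,T]$, with rate $(1+\sigma_x)/2$ at $x$. We call the resulting point process on $V\times[0,T]$ the \emph{arrival process}. Following \cite{Stover}, let $\lopt(T)$ be the supremum of those $\lambda$ for which it can be coupled so as to contain a Poisson process of constant intensity $\lambda$ on $V\times[0,T]$.

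\begin{theorem}[Poisson domination]\label{thm:dom}
Let $G$ be transitive and $\beta>\beta_c$, and write $m=m_x(\beta,0)>0$.
\begin{enumerate}
\item If $G$ is nonamenable, then for $0<T\leq2h_0$,
\[
\frac{1+m}2-\frac{MT}8\leq\lopt(T)\leq\frac{1+m}2 .
\]
\item If $G$ is amenable, then $\lopt(T)\leq(1-m)/2$ for every $T>0$.
\end{enumerate}
\end{theorem}

\subsubsection{Phase coexistence in a field}

The following theorem answers the question raised above.

\begin{theorem}[Phase coexistence]\label{thm:coex}
Let $G$ be nonamenable and $\beta>\beta_*$, and put
\[
h_1=\min\{h_0,\ M^{-1}\inf_x m_x(\beta,0)\}>0.
\]
\begin{enumerate}
\item For all $x$ and all $h,h'\in[-h_0,h_0]$, we have $|m_x(\beta,h)-m_x(\beta,h')|\leq\frac M2|h-h'|$.
\item There is more than one Gibbs measure for every field $g\in\mathbb R^V$ with $\|g\|\leq h_1$, and in particular for every constant field $h\in[-h_1,h_1]$.
\item If $G$ is quasi-transitive, then {\rm(i)} and {\rm(ii)} hold for every $\beta>\beta_c$, and $\beta_c(h)\to\beta_c$ as $h\to0$.
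\end{enumerate}
\end{theorem}

Part (iii) covers all Cayley graphs of finitely generated nonamenable groups, and it needs no unimodularity. Together with the amenable case in \cite{JS}, it gives the following statement at \emph{each} $\beta>\beta_c$: a quasi-transitive graph is nonamenable if and only if it has coexistence at $(\beta,h)$ for some $h\neq0$.

\section{Stochastic domination for the arrival process}\label{sec:dom}

We begin with the known correlation inequalities used in this paper.

\smallskip
\noindent\textbf{FKG} (Chapter 3 of \cite{FV}). The measure $\mu_{\Lambda,g}$ is stochastically increasing in $g$. Conditioned on $\sigma=\xi$ on a set $B$, it is stochastically increasing in $\xi$.

\smallskip
\noindent\textbf{GKS} (Chapter 3 of \cite{FV}). Call a weight on finitely many $\pm1$ variables \emph{ferromagnetic} if it is a product of factors $a+b\chi$, where $a>0$, $0\leq b\leq a$, and $\chi$ is a monomial. Examples of such factors are $e^{J\chi}$ with $J\geq0$, and $1+\sigma_x$, which freezes a spin to $1$. Under the normalized weight, all monomials satisfy
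\[
\av\chi\geq0,\qquad\av{\chi\chi'}\geq\av\chi\av{\chi'} .
\]
Consequently, including a further factor of this kind cannot decrease $\av\chi$.

\smallskip
For the last two inequalities, let $\av\cdot_f$ be the Ising measure on a finite graph with nonnegative pair couplings, free boundary condition, and field $f$.

\smallskip
\noindent\textbf{GHS} \cite{GHS}. If $b\geq0$, then $s\mapsto\av{\sigma_y}_{sb}$ is concave on $[0,\infty)$. Therefore
\begin{equation}\label{eq:ghs}
\av{\sigma_y}_b\leq\sum_z b_z\av{\sigma_z\sigma_y}_0 .
\end{equation}

\noindent\textbf{Lebowitz.} If $f,b\geq0$, then
\begin{equation}\label{eq:leb}
\av{\sigma_y}_{f+b}+\av{\sigma_y}_{f-b}\leq2\av{\sigma_y}_f .
\end{equation}
This follows from the inequalities of \cite{Leb74}. By spin-flip symmetry, it is also a case of the main theorem of \cite{DSS}, which states that $\av{\sigma_y}_{b+f}-\av{\sigma_y}_{b-f}\leq\av{\sigma_y}_f-\av{\sigma_y}_{-f}$ for $f\geq0$ and any $b$. A plus boundary condition can be included in $f$.

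\smallskip
The first lemma identifies the history with no arrivals as the least favorable one.

\begin{lemma}\label{lem:filter}
Let $\sigma\sim\mu_{\Lambda,0}$, and observe the arrivals in $\Lambda\times[0,t]$. Given no arrivals, $\sigma$ has law $\mu_{\Lambda,-t/2}$. Given any other history, its law stochastically dominates $\mu_{\Lambda,-t/2}$.
\end{lemma}

\begin{proof}
Let $B$ be the set of vertices with at least one arrival. As a function of $\sigma$, the likelihood of the history is
\[
\one\{\sigma\equiv1\text{ on }B\}\exp\Big(-\frac t2\sum_{x\in\Lambda}(1+\sigma_x)\Big).
\]
The conditional law is thus $\mu_{\Lambda,-t/2}(\,\cdot\mid\sigma\equiv1\text{ on }B)$, and FKG applies.
\end{proof}

Next, we bound the speed at which the no arrival distribution moves. The computation is the same for fields of either sign.

\begin{lemma}\label{lem:speed}
Suppose that $R_{\Lambda,g}(A)\leq K|A|$ for all nonempty $A\subset\Lambda$ and all $\|g\|\leq h$. Let $\|g\|,\|g'\|\leq h$. Then, for all $B\subset\Lambda$, $\xi\in\{\pm1\}^B$ and $x\in\Lambda$,
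\begin{gather}
\mu_{\Lambda,g}(\sigma=\xi\text{ on }B)\leq e^{hK|B|}\,\mu_{\Lambda,0}(\sigma=\xi\text{ on }B),\label{eq:lr}\\
\big|\mu_{\Lambda,g}[\sigma_x]-\mu_{\Lambda,g'}[\sigma_x]\big|\leq\tfrac12K\|g-g'\|.\label{eq:lip}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $B$ is nonempty. For $s\in[0,1]$,
\[
\frac d{ds}\log\mu_{\Lambda,sg}(\sigma=\xi\text{ on }B)=\sum_{y\in\Lambda}g_y\Big(\mu_{\Lambda,sg}[\sigma_y\mid\sigma=\xi\text{ on }B]-\mu_{\Lambda,sg}[\sigma_y]\Big).
\]
By FKG, both expectations lie between those given $\sigma\equiv-1$ on $B$ and given $\sigma\equiv1$ on $B$. The derivative is therefore at most $hR_{\Lambda,sg}(B)\leq hK|B|$, which gives \eqref{eq:lr}.

If $\pi=\mu_{\Lambda,g}(\sigma_x=1)$, then the derivatives $\partial\mu_{\Lambda,g}[\sigma_x]/\partial g_y=\operatorname{Cov}(\sigma_x,\sigma_y)$ are nonnegative, and their sum over $y$ is $2\pi(1-\pi)R_{\Lambda,g}(\{x\})\leq K/2$. Integrating along the segment from $g$ to $g'$ gives \eqref{eq:lip}.
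\end{proof}

\subsection{Proof of Theorem \ref{thm:dom}}

We first prove (i). The upper bound follows by comparing the expected numbers of arrivals at one vertex. For the lower bound, put $\lambda=(1+m_x(\beta,-T/2))/2$. Theorem \ref{thm:resp} and \eqref{eq:lip}, with $\Lambda\uparrow V$, give $\lambda\geq(1+m)/2-MT/8$.

Consider the arrival process on $\Lambda\times[0,T]$ with $\sigma\sim\mu_{\Lambda,0}$. Its conditional intensity $\lambda_x(t)$ at $(x,t)$ is the probability that $\sigma_x=1$ given the history before time $t$. By Lemma \ref{lem:filter} and FKG,
\[
\lambda_x(t)\geq\mu_{\Lambda,-t/2}(\sigma_x=1)\geq\lambda .
\]
Retain an arrival at $(x,t)$ with probability $\lambda/\lambda_x(t)$, as in \cite{RoSz}. The retained points have constant conditional intensity $\lambda$ at each vertex, and no two are simultaneous. By Watanabe's characterization (see \cite{Bremaud}), they form a Poisson process of intensity $\lambda$. As $\Lambda\uparrow V$, the law of the arrivals at any finite set of vertices converges in total variation, so the domination passes to the limit.

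For (ii), fix a finite set $U$. Changing the spins outside $U$ changes the conditional probability of a configuration on $U$ by a factor of at most $e^{4\beta|\partial U|}$. The same bound thus holds between the marginals on $U$ of the plus and minus states. Applying Jensen's inequality in the minus state gives
\[
\mathbb P(\text{no arrivals in }U\times[0,T])\geq e^{-4\beta|\partial U|}\,e^{-T|U|(1-m)/2}.
\]
If the arrival process contains a Poisson process of intensity $\lambda$, then the left side is at most $e^{-\lambda T|U|}$. Letting $|\partial U|/|U|\to0$ shows that $\lambda\leq(1-m)/2$. \qed

\section{Phase coexistence in a field}\label{sec:coex}

\subsection{Proof of Theorem \ref{thm:coex}}

By Theorem \ref{thm:resp}, inequality \eqref{eq:lip} holds with $K=M$ and $h=h_0$ in every volume. Letting $\Lambda\uparrow V$ proves (i). For $\|g\|\leq h_1$, the same inequality shows that the plus state with field $g$ has magnetization at least
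\[
m_x(\beta,0)-\tfrac12Mh_1\geq\tfrac12m_x(\beta,0)>0
\]
at each vertex $x$. The minus state with field $g$ is the spin flip of the plus state with field $-g$, so its magnetization is negative. This proves (ii).

If $G$ is quasi-transitive, then $\beta_*=\beta_c$, and (ii) gives $\limsup_{h\to0}\beta_c(h)\leq\beta_c$. If $\beta<\beta_c$, then \eqref{eq:leb} gives
\[
0\leq m_x(\beta,h)+m_x(\beta,-h)\leq2m_x(\beta,0)=0
\]
for all $x$ and $h$, so the Gibbs measure is unique. Thus $\beta_c(h)\geq\beta_c$, and (iii) follows. \qed

\begin{remark}
All constants in Section \ref{sec:resp} are explicit. On a transitive graph, they can be combined with the bound $m_x(\beta,0)^2\geq1-(\beta_c/\beta)^2$ of \cite{DCT}. Taking $\theta=(\beta-\beta_c)/3$ below gives $h_1\geq c(\beta-\beta_c)^{28}$ for $\beta_c<\beta\leq2\beta_c$, with $c=c(G)>0$. The true exponent on a regular tree is $3/2$. We do not determine the exponent in general, nor whether $m_x(\beta,h)$ is analytic at $h=0$.
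\end{remark}

\section{Bounded response}\label{sec:resp}

This section proves Theorem \ref{thm:resp}. We assume that $G$ is nonamenable and $\beta>\beta_*$, and we fix a finite nonempty set $\Lambda$. No constant will depend on $\Lambda$. The steps are as follows.
\begin{enumerate}
\item Lemma \ref{lem:cut} bounds the free energy of an interface from below using weighted cuts.
\item Lemma \ref{lem:shield} shows that deleting a set $W$ demagnetizes only $O(|W|)$ vertices.
\item Lemma \ref{lem:penalty} gives a penalty, exponential in $|W|$, for two copies of the model to disagree on $W$.
\item Lemma \ref{lem:sum} sums this penalty over the clusters of a high-temperature expansion.
\item Lemmas \ref{lem:tree} and \ref{lem:local} bound the response by the same sum.
\end{enumerate}
The field is zero in steps (i)--(iv). We return to the no arrival distribution in Section \ref{sec:proof}.

\begin{lemma}\label{lem:cut}
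Consider a finite graph, possibly with multiple edges, with couplings $J_e\geq0$ and disjoint nonempty vertex sets $P,Q$. Let $Z^\pm$ and $\av\cdot^\pm$ be the partition function and expectation of the zero-field Ising model with spins frozen to $1$ on $P$ and to $\pm1$ on $Q$. Put $L=\log(Z^+/Z^-)$ and $a_x=\av{\sigma_x}^+$. Then $L$ and each $\partial L/\partial J_e$ are nonnegative, and
\[
\sum_e\frac{\partial L}{\partial J_e}\geq2\min_X\sum_{xy\in\partial X}a_xa_y ,
\]
where $X$ ranges over the vertex sets which contain $P$ and are disjoint from $Q$.
\end{lemma}

\begin{proof}
This is the argument of Lebowitz and Pfister \cite{Leb77,LP}, written for a general graph. Let $\sigma\sim\av\cdot^+$ and $\sigma'\sim\av\cdot^-$ be independent, and put $\tau_x=\sigma_x\sigma'_x$ and $a'_x=\av{\sigma_x}^-$. Given $\tau$, the configuration $\sigma$ has the nonnegative couplings $J_e(1+\tau_e)$ and is frozen to $1$ on $P\cup Q$. So, for $e=xy$, GKS gives $\mathbb E[\sigma_e(1-\tau_e)(1\pm\tau_x)]\geq0$. Expanding the product yields
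\[
\frac{\partial L}{\partial J_e}=\av{\sigma_e}^+-\av{\sigma_e}^-\geq|a_ya'_x-a_xa'_y|\geq a_xa_y|u_x-u_y|,
\]
where $u_x=a'_x/a_x$ if $a_x>0$ and $u_x=0$ otherwise. As $L=0$ when all couplings vanish, we get $L\geq0$. Since $u=1$ on $P$ and $u=-1$ on $Q$, each set $X_s=\{u>s\}$ with $|s|<1$ is admissible. Now sum over the edges, using $|u_x-u_y|\geq\int_{-1}^1\one\{xy\in\partial X_s\}\,ds$.
\end{proof}

Choose $\theta>0$ with $\beta_0:=\beta-2\theta>\beta_*$, and set
\[
\beta_1=\beta-\theta,\qquad m_0=\inf_xm_x(\beta_0,0)>0,\qquad\zeta=\tanh\beta_1 .
\]
For $U\subset\Lambda$, the \emph{model with $U$ deleted} is the zero-field Ising model on $\Lambda\setminus U$ with edge set $\Eb(\Lambda)\setminus\Eb(U)$ and spins $1$ off $\Lambda$. For $y\notin U$, let $m^U_y$ be its magnetization at $y$ at inverse temperature $\beta_1$. In particular, $m_y^U=1$ for $y\notin\Lambda$. By GKS, $m^U_y$ is decreasing in $U$, and
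\begin{equation}\label{eq:nbr}
m^U_x\geq\zeta\,m^U_y\qquad\text{for neighbors }x,y\notin U,
\end{equation}
because $\av{\sigma_x}\geq\av{\sigma_x\sigma_y}\av{\sigma_y}$ and $\av{\sigma_x\sigma_y}\geq\zeta$. Define
\[
c_1=\frac{\theta\iota m_0^2}{\beta_1},\qquad\delta=\frac{\zeta c_1}{2D},\qquad C_0=\frac{2D}{c_1},
\]
and let
\[
S(W)=W\cup\{y\in\Lambda\setminus W : m^W_y<\delta\}
\]
be the set \emph{shielded} by $W\subset\Lambda$. It is increasing in $W$.

\begin{lemma}\label{lem:shield}
For all nonempty $U,W\subset\Lambda$,
\begin{equation}\label{eq:touch}
\sum_{e\in\partial U}m^U_{e^+}\geq c_1|U|,\qquad\sum_{e\in\partial U}\big(m^U_{e^+}\big)^2\geq\frac{c_1^2}D|U|,\qquad|S(W)|\leq C_0|W| .
\end{equation}
In particular, $c_1\leq D$ and $\delta\leq1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cut} to the graph with edge set $\Eb(\Lambda)$ and all couplings equal to $b$. Take $Q=U$, and let $P$ be the set of its vertices outside $\Lambda$. For $b\geq\beta_0$, every $a_x$ is at least $m_0$. Each cut is of the form $\partial U'$ with $U\subset U'\subset\Lambda$, so it has at least $\iota|U|$ edges. Integrating over $b\in[\beta_0,\beta_1]$ gives
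\[
L(\beta_1)\geq2\theta m_0^2\iota|U| .
\]
On the other hand, let $\av\cdot$ be the model with $U$ deleted at $\beta_1$, and let $\varphi=\sum_{e\in\partial U}\sigma_{e^+}$. Then, by \eqref{eq:leb},
\[
L(\beta_1)=\log\frac{\av{e^{\beta_1\varphi}}}{\av{e^{-\beta_1\varphi}}}=\int_0^{\beta_1}\Big(\frac{\av{\varphi e^{s\varphi}}}{\av{e^{s\varphi}}}+\frac{\av{\varphi e^{-s\varphi}}}{\av{e^{-s\varphi}}}\Big)ds\leq2\beta_1\av\varphi .
\]
This proves the first inequality. The second follows from Cauchy--Schwarz and $|\partial U|\leq D|U|$.

For the third, apply the first to $S=S(W)$. At most $D|W|$ edges of $\partial S$ have their inner endpoint in $W$. If $e\in\partial S$ has inner endpoint $x\in S\setminus W$, then \eqref{eq:nbr} gives $m^S_{e^+}\leq m^W_{e^+}\leq m^W_x/\zeta<c_1/(2D)$. Hence $c_1|S|\leq D|W|+c_1|S|/2$.
\end{proof}

The first inequality in \eqref{eq:touch} is an Ising counterpart of the percolation estimates in \cite{HH,DERST} on the number of boundary edges connected to infinity.

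From here on, $\sigma,\sigma'$ are two configurations equal to $1$ off $\Lambda$, and $\tau_x=\sigma_x\sigma'_x$. The joint weight of an edge splits as
\begin{equation}\label{eq:split}
e^{\beta(\sigma_e+\sigma'_e)}=p(\tau_e)+\sigma_e\,q(\tau_e),
\end{equation}
where
\[
p(s)=\cosh^2\beta+s\sinh^2\beta,\qquad q(s)=(1+s)\sinh\beta\cosh\beta .
\]
Both $p(\tau_e)$ and $q(\tau_e)$ are ferromagnetic factors in the variables $(\sigma,\sigma')$. Let
\[
J=\tfrac12\log\cosh2\beta\in(0,\beta],\qquad c_2=\frac{2\theta J\zeta c_1^2}{\beta D}.
\]

\begin{lemma}\label{lem:penalty}
Let $W\subset\Lambda$ be nonempty, and let $\sigma,\sigma'$ be independent samples of the model with $W$ deleted, at inverse temperature $\beta$. Then
\[
\mathbb E\prod_{e\in\partial W}p(\tau_{e^+})\geq e^{c_2|W|}\;\mathbb E\prod_{e\in\partial W}p(-\tau_{e^+}).
\]
\end{lemma}

\begin{proof}
Let $\overline\Lambda$ consist of $\Lambda$ and its neighbors. Take two copies of the graph with vertex set $\overline\Lambda\setminus W$ and edge set $\Eb(\Lambda)\setminus\Eb(W)$, with couplings $\beta$. Write $y^1,y^2$ for the copies of $y$. For each $e\in\partial W$, join the two copies of $e^+$ by a \emph{rung} with coupling $J$. Let $P$ and $Q$ be the first and second copies of $\overline\Lambda\setminus\Lambda$. For $s=\pm1$, $p(s)$ is proportional to $e^{Js}$. Flipping the spins of the second copy thus shows that the ratio of the two expectations is $e^L$, with $L$ as in Lemma \ref{lem:cut}.

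Multiply all couplings by $s\in[\beta_1/\beta,1]$. By GKS, $a_{y^1},a_{y^2}\geq m^W_y$. Given a set $X$ which contains $P$ and misses $Q$, let
\[
U=W\cup\{y\in\Lambda\setminus W : y^1\notin X\text{ or }y^2\in X\}.
\]
Consider $e=xy\in\partial U$ with $y=e^+$, so that $y^1\in X$ and $y^2\notin X$. If $x\in W$, then the rung of $e$ is in $\partial X$, and its weight $a_{y^1}a_{y^2}$ is at least $(m_y^W)^2$. If $x\in U\setminus W$, then $x^1y^1$ or $x^2y^2$ is in $\partial X$, and its weight is at least $\zeta(m^W_y)^2$ by \eqref{eq:nbr}. Distinct edges $e$ give distinct edges of $\partial X$. Since $m^W_y\geq m^U_y$, Lemma \ref{lem:shield} shows that $\partial X$ has total weight at least $\zeta c_1^2|W|/D$.

Every unscaled coupling is at least $J$, so Lemma \ref{lem:cut} gives $dL/ds\geq2J\zeta c_1^2|W|/D$. The interval of values of $s$ has length $\theta/\beta$, and $L\geq0$ at its left end. Hence $L\geq c_2|W|$ at $s=1$.
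\end{proof}

The constant $c_2$ is small near criticality, so the penalty does not allow a union bound over connected sets $W$. We need a family of objects whose total weight grows at an arbitrarily small exponential rate.

Fix a nonempty set $A\subset\Lambda$. Let $\mathcal G_A$ be the family of edge sets $\Gamma\subset E(\Lambda)$, including the empty set, such that every connected component of $\Gamma$ has a vertex in $A$. Let $W(\Gamma)$ consist of $A$ and the endpoints of the edges of $\Gamma$, and let $\odd\Gamma$ be the set of vertices of odd degree in $\Gamma$. With $W=W(\Gamma)$, define
\begin{equation}\label{eq:f}
f_\Gamma(\sigma,\sigma')=\one\{\tau\equiv-1\text{ on }W\}\prod_{e\in\Gamma}q(\tau_e)\prod_{e\in\Eb(W)\setminus\Gamma}p(\tau_e)\prod_{e\in\Eb(W)}e^{-\beta(\sigma_e+\sigma'_e)} .
\end{equation}
This function is nonnegative, and it depends on the spins at no more than $(D+1)|W|$ vertices. Write $\mu^{\otimes2}_g=\mu_{\Lambda,g}\otimes\mu_{\Lambda,g}$, and put $\varepsilon=\min\{1,c_2\delta/(2C_0)\}$.

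\begin{lemma}\label{lem:sum}
For every nonempty $A\subset\Lambda$,
\[
\sum_{\Gamma\in\mathcal G_A}\varepsilon^{|\odd\Gamma|}\,e^{c_2|W(\Gamma)|/2}\,\mu^{\otimes2}_0[f_\Gamma]\leq1 .
\]
\end{lemma}

\begin{proof}
We expand \eqref{eq:split} one edge at a time, outward from $A$, in the spirit of the random walk expansion of \cite{Aizenman}. To allow for vertices of odd degree, we switch on a weak field at each vertex just before it becomes shielded. At that moment the field costs little.

For $\Gamma\subset F\subset\Eb(\Lambda)$ and $S\subset\Lambda$, let
\begin{align*}
w_{F,\Gamma}&=\prod_{e\in\Gamma}q(\tau_e)\prod_{e\in F\setminus\Gamma}p(\tau_e)\prod_{e\in\Eb(\Lambda)\setminus F}e^{\beta(\sigma_e+\sigma'_e)},\\
\Phi(F,\Gamma,S)&=\sum_{\sigma,\sigma'}w_{F,\Gamma}\;\sigma_{\odd\Gamma}\prod_{y\in S}(1+\varepsilon\sigma_y).
\end{align*}
The weight $w_{F,\Gamma}$ is ferromagnetic, so $\Phi\geq0$. We write $F+e$ for $F\cup\{e\}$. Since $\sigma_{\odd\Gamma}=\prod_{e\in\Gamma}\sigma_e$, identity \eqref{eq:split} gives, for $e\in\Eb(\Lambda)\setminus F$,
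\begin{equation}\label{eq:reveal}
\Phi(F,\Gamma,S)=\Phi(F+e,\Gamma,S)+\Phi(F+e,\Gamma+e,S).
\end{equation}

Next, suppose that $F\subset\Eb(W)$ for some $W\subset\Lambda$, that $S\supset S(W)$, and that $y\in\Lambda\setminus S$. Let $\av\cdot$ be the probability measure with weight $w_{F,\Gamma}\prod_{z\in S}(1+\varepsilon\sigma_z)$. This weight contains the factor $e^{\beta\sigma_e}$ for every $e\in\Eb(\Lambda)\setminus\Eb(W)$. By GKS, $\av{\sigma_y}\geq m^W_y\geq\delta$, and so
\[
\av{\sigma_{\odd\Gamma}}\geq\av{\sigma_{\odd\Gamma}\,\sigma_y}\av{\sigma_y}\geq\delta\av{\sigma_{\odd\Gamma}\,\sigma_y}.
\]
It follows that
\begin{equation}\label{eq:switch}
\Phi(F,\Gamma,S+y)\leq(1+\varepsilon/\delta)\,\Phi(F,\Gamma,S).
\end{equation}

Call $(F,\Gamma)$ a \emph{state} if $\Gamma\in\mathcal G_A$ and $\Gamma\subset F\subset\Eb(W)$, where $W=W(\Gamma)$. For a state, set
\[
\Psi(F,\Gamma)=(1+\varepsilon/\delta)^{-|S(W)|}\,\Phi(F,\Gamma,S(W)).
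\]
If $F\neq\Eb(W)$, let $e$ be the first edge of $\Eb(W)\setminus F$ in some fixed order. The \emph{children} of $(F,\Gamma)$ are $(F+e,\Gamma)$ and, if $e\in E(\Lambda)$, also $(F+e,\Gamma+e)$. They are again states.

The sum of $\Psi$ over the children is at most $\Psi(F,\Gamma)$. To see this, use \eqref{eq:reveal} with $S=S(W)$. If $e\notin E(\Lambda)$, discard the second term, which is nonnegative. Otherwise, enlarge $S$ in the second term from $S(W)$ to $S(W(\Gamma+e))$, one vertex at a time. Inequality \eqref{eq:switch} applies at each step with the old set $W$, because $F+e\subset\Eb(W)$.

Starting from $(\varnothing,\varnothing)$, we obtain a finite tree of states. For each $\Gamma\in\mathcal G_A$, the state $(\Eb(W(\Gamma)),\Gamma)$ is a leaf of this tree. Indeed, take the second child exactly when $e\in\Gamma$. This ends at a subset $\Gamma'$ of $\Gamma$ which contains every edge of $\Gamma$ touching $W(\Gamma')$, and then $\Gamma'=\Gamma$. Let $Z$ be the normalizing constant of $\mu_{\Lambda,0}$. Since $\delta\leq1$,
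\begin{equation}\label{eq:leaves}
\sum_{\Gamma\in\mathcal G_A}\Psi(\Eb(W(\Gamma)),\Gamma)\leq\Psi(\varnothing,\varnothing)\leq Z^2 .
\end{equation}

It remains to bound each term from below. Write $W=W(\Gamma)$ and $w=w_{\Eb(W),\Gamma}$. Expand the product over $S(W)$ in $\Phi$. All resulting terms are nonnegative, and we keep the one indexed by $\odd\Gamma\subset S(W)$. This gives
\[
\Phi(\Eb(W),\Gamma,S(W))\geq\varepsilon^{|\odd\Gamma|}\sum_{\sigma,\sigma'}w\geq\varepsilon^{|\odd\Gamma|}\sum_{\sigma,\sigma'}w\,\one\{\tau\equiv1\text{ on }W\}.
\]
If $\tau\equiv s$ on $W$, then the edges of $E(W)$ contribute to $w$ a constant which does not depend on $s\in\{\pm1\}$. Each $e\in\partial W$ lies outside $\Gamma$ and contributes $p(s\tau_{e^+})$. The other edges give the weight of two copies of the model with $W$ deleted. By Lemma \ref{lem:penalty},
\[
\sum_{\sigma,\sigma'}w\,\one\{\tau\equiv1\text{ on }W\}\geq e^{c_2|W|}\sum_{\sigma,\sigma'}w\,\one\{\tau\equiv-1\text{ on }W\}=e^{c_2|W|}Z^2\mu_0^{\otimes2}[f_\Gamma].
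\]
Finally, Lemma \ref{lem:shield} gives $(1+\varepsilon/\delta)^{|S(W)|}\leq e^{\varepsilon C_0|W|/\delta}\leq e^{c_2|W|/2}$. Inserting these three bounds into \eqref{eq:leaves} proves the lemma.
\end{proof}

We now relate the functions $f_\Gamma$ to the response. On the set where two copies of the model disagree, the field cancels and the coupling doubles. This classical observation underlies the graphical representations in \cite{CMR,EHL}. We thus need an estimate for zero-field models with coupling $2\beta$.

For $B\subset H\subset\Lambda$, let $\av\cdot_H^B$ be the zero-field Ising measure on $(H,E(H))$ with coupling $2\beta$ and spins frozen to $1$ on $B$. Put $v=\tanh2\beta$ and $C_1=1+2\beta D/v$. For $H\supset A$ and $U\subset\Lambda$, define
\[
r(H)=\sum_{y\in H}\av{\sigma_y}^A_H,\qquad
Y(U)=2^{-|U|}\sum_{\sigma\in\{\pm1\}^U}\prod_{e\in E(U)}(1+v\sigma_e)=\sum_{\substack{\eta\subset E(U)\\ \odd\eta=\varnothing}}v^{|\eta|}.
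\]
The next lemma plays the role that the tree-graph inequality \cite{AN} plays in percolation.

\begin{lemma}\label{lem:tree}
For $A\subset H\subset\Lambda$ and every integer $k\geq1$,
\[
r(H)^k\,Y(H\setminus A)\leq\sum_{\Gamma}\big(C_1|W(\Gamma)|\big)^k\,v^{|\Gamma|}\,Y(H\setminus W(\Gamma)),
\]
where the sum is over $\Gamma\in\mathcal G_A$ with $W(\Gamma)\subset H$ and $|\odd\Gamma|\leq2k$.
\end{lemma}

\begin{proof}
Let $A\subset B\subset H$ and $U=H\setminus B$. Freezing $B$ instead of $A$ can only increase the magnetizations. By \eqref{eq:ghs},
\[
r(H)\leq|B|+2\beta\sum_{e\in\partial B\cap E(H)}\ \sum_{y\in U}\av{\sigma_{e^+}\sigma_y}^\varnothing_U .
\]
The high-temperature expansion writes $Y(U)\av{\sigma_z\sigma_y}_U^\varnothing$ as the sum of $v^{|\eta|}$ over $\eta\subset E(U)$ with $\odd\eta=\{z\}\triangle\{y\}$. We group these terms by the connected component $\gamma$ of $z$ in $(U,\eta)$. By parity, $\gamma$ contains $y$. The rest of $\eta$ then contributes $Y(U\setminus V(\gamma))$, where $V(\gamma)$ is the vertex set of $\gamma$.

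Call $(e,\gamma)$ a \emph{branch at $B$} if $e\in\partial B\cap E(H)$ and $\gamma$ is a connected subgraph of $(U,E(U))$ which contains $e^+$ and has $\odd\gamma=\{e^+\}\triangle\{y\}$ for some $y$. The subgraph may be a single vertex, and $y$ is determined by the branch. With $|\gamma|$ denoting the number of edges, we have shown that
\begin{equation}\label{eq:branch}
r(H)\,Y(H\setminus B)\leq|B|\,Y(H\setminus B)+\frac{2\beta}v\sum_{(e,\gamma)}v^{1+|\gamma|}\,Y\big(H\setminus(B\cup V(\gamma))\big).
\end{equation}

Apply \eqref{eq:branch} $k$ times, starting from $B=A$. This bounds $r(H)^kY(H\setminus A)$ by a sum over sequences of $k$ steps. A step is either idle, with factor $|B|$, or it attaches a branch and enlarges $B$. Let $\Gamma$ be the set of all edges used by the branches, including the attaching edges $e$. No edge is used twice, $\Gamma\in\mathcal G_A$, and the final set $B$ is $W(\Gamma)$. Each branch, together with its attaching edge, has two vertices of odd degree. Hence $|\odd\Gamma|\leq2k$.

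Given $\Gamma$, a sequence is determined by recording, for each step, either that it is idle or its attaching edge. Indeed, after the recorded edges are removed from $\Gamma$, the components on $W(\Gamma)\setminus A$ are the subgraphs $\gamma$. At each step, $\gamma$ is the component containing the endpoint of $e$ outside the current set $B$. The sequences which produce $\Gamma$ therefore have total weight at most
\[
\Big(|W(\Gamma)|+\frac{2\beta}v|\Gamma|\Big)^k v^{|\Gamma|}\,Y(H\setminus W(\Gamma)).
\]
Since $|\Gamma|\leq D|W(\Gamma)|$, the lemma follows.
\end{proof}

Let $\rho=(1+e^{2\beta D+2})^{-1}$ and $C_2=2^{D+1}C_1\rho^{-2}$. When $\|g\|\leq1$, each spin takes each value with conditional probability at least $\rho$, whatever the other spins are.

\begin{lemma}\label{lem:local}
Let $\|g\|\leq1$, let $A\subset\Lambda$ be nonempty, and put $k=|A|$. Then
\[
R_{\Lambda,g}(A)^k\leq C_2^k\sum_{\substack{\Gamma\in\mathcal G_A\\|\odd\Gamma|\leq2k}}|W(\Gamma)|^k\,\mu^{\otimes2}_g[f_\Gamma].
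\]
\end{lemma}

\begin{proof}
Let $\mathbb E$ denote expectation under $\mu_g^{\otimes2}$ conditioned on $\sigma\equiv1$ and $\sigma'\equiv-1$ on $A$. This event has probability at least $\rho^{2k}$, so
\begin{equation}\label{eq:uncond}
\mathbb E[f_\Gamma]\leq\rho^{-2k}\mu^{\otimes2}_g[f_\Gamma].
\end{equation}
Let $H=\{x:\tau_x=-1\}$, so that $A\subset H\subset\Lambda$. We have $\sigma_x+\sigma'_x=0$ for $x\in H$, while $\sigma_e+\sigma'_e$ equals $0$ for $e\in\partial H$ and $2\sigma_e$ for $e\in E(H)$. Given $H$, the restriction of $\sigma$ to $H$ therefore has law $\av\cdot^A_H$. Hence
\begin{equation}\label{eq:Rr}
R_{\Lambda,g}(A)=\mathbb E\sum_{y\in\Lambda}(\sigma_y-\sigma'_y)=2\,\mathbb E[r(H)]\leq2\,\mathbb E[r(H)^k]^{1/k}.
\end{equation}

Let $\Gamma\in\mathcal G_A$ and suppose that $W=W(\Gamma)\subset H$. Edges of $\partial H$ contribute the factor $1$ to \eqref{eq:f}. Also, $p(1)=\cosh2\beta$, $q(1)=v\cosh2\beta$, and $e^{2\beta\sigma_e}=(1+v\sigma_e)\cosh2\beta$. Thus
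\[
f_\Gamma=v^{|\Gamma|}\prod_{e\in E(H)\setminus E(H\setminus W)}(1+v\sigma_e)^{-1}.
\]
Summing over $\sigma\in\{\pm1\}^H$ with $\sigma\equiv1$ on $A$, we obtain
\[
\mathbb E[f_\Gamma\mid H]=v^{|\Gamma|}\,\frac{\sum_\sigma\prod_{e\in E(H\setminus W)}(1+v\sigma_e)}{\sum_\sigma\prod_{e\in E(H)}(1+v\sigma_e)}\geq2^{-Dk}\,v^{|\Gamma|}\,\frac{Y(H\setminus W)}{Y(H\setminus A)} .
\]
In the denominator, we bounded by $2$ the factor of each edge touching $A$, and there are at most $Dk$ such edges. Lemma \ref{lem:tree} now gives
\[
\mathbb E[r(H)^k]\leq(2^DC_1)^k\sum_{\substack{\Gamma\in\mathcal G_A\\|\odd\Gamma|\leq2k}}|W(\Gamma)|^k\,\mathbb E[f_\Gamma].
\]
Combining this with \eqref{eq:uncond} and \eqref{eq:Rr} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:resp}}\label{sec:proof}

Set
\[
\kappa=\frac{c_2}{8(D+1)},\qquad M=\frac{4C_2}{c_2\varepsilon^2},\qquad h_0=\min\Big\{1,\frac\kappa{2M}\Big\}.
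\]
These constants do not depend on $\Lambda$. For $h\geq0$, let
\[
K(h)=\max\big\{R_{\Lambda,g}(A)/|A| : \|g\|\leq h,\ \varnothing\neq A\subset\Lambda\big\}.
\]
Since $\Lambda$ is finite, $K$ is finite and continuous. We claim that
\begin{equation}\label{eq:boot}
h\leq1\ \text{ and }\ hK(h)\leq\kappa\qquad\text{imply}\qquad K(h)\leq M .
\end{equation}

Assume the two hypotheses, and let $\|g\|\leq h$. By \eqref{eq:lr}, the marginal of $\mu_{\Lambda,g}$ on any set $B$ has density at most $e^{\kappa|B|}$ with respect to that of $\mu_{\Lambda,0}$. The function $f_\Gamma$ is nonnegative and involves at most $(D+1)|W(\Gamma)|$ spins of each copy. Therefore
\[
\mu_g^{\otimes2}[f_\Gamma]\leq e^{2\kappa(D+1)|W(\Gamma)|}\mu_0^{\otimes2}[f_\Gamma]=e^{c_2|W(\Gamma)|/4}\mu_0^{\otimes2}[f_\Gamma].
\]
Fix a nonempty $A\subset\Lambda$, and let $k=|A|$. The inequality $s\leq e^s$ gives $n^k\leq(4k/c_2)^ke^{c_2n/4}$ for all $n\geq0$. Moreover, $\varepsilon^{|\odd\Gamma|-2k}\geq1$ when $|\odd\Gamma|\leq2k$. Lemmas \ref{lem:local} and \ref{lem:sum} then give
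\[
R_{\Lambda,g}(A)^k\leq\Big(\frac{4C_2k}{c_2\varepsilon^2}\Big)^k\sum_{\Gamma\in\mathcal G_A}\varepsilon^{|\odd\Gamma|}\,e^{c_2|W(\Gamma)|/2}\,\mu_0^{\otimes2}[f_\Gamma]\leq(Mk)^k .
\]
This proves \eqref{eq:boot}.

The function $h\mapsto hK(h)$ is continuous and vanishes at $0$. If it took the value $\kappa$ at some $h\leq h_0$, then \eqref{eq:boot} would give $\kappa=hK(h)\leq h_0M\leq\kappa/2$, which is impossible. Hence $h_0K(h_0)<\kappa$, and \eqref{eq:boot} gives $K(h_0)\leq M$. \qed

\end{document}
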